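\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1.}}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{CorA}{Corollary of Theorem 1}
\newtheorem*{CorB}{Corollary of Theorem 2}
\newtheorem*{CorC}{Corollary of Theorem 3}

\title{Lines meeting a knot at four points:\\ crossing number and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quadrisecant of a link in $\R^3$ is a line meeting it at four points.
We prove that a generic smooth knot of crossing number $n$ has at least
$n/24$ quadrisecants. Hence only finitely many knot types can be realized
with a given number of quadrisecants. A generic hyperbolic link of volume
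$V$ has more than $V^2/100$ quadrisecants. For hyperbolic alternating knots
with twists of bounded length, this shows that the least number of
quadrisecants is of order $n^2$. On the other hand, the lower bound
$\binom n2$ conjectured by Morton and Mond fails for every nontrivial knot
that is not both prime and alternating. The first estimate is obtained by
erasing crossings in the view of a knot from a point moving along it, and the
second by computing the self-intersection of a weighted surface of bisecants
in the space of lines.
\end{abstract}

\section{Introduction}

A knotted curve in space always has four collinear points. One expects a
complicated knot to have many such quadruples, however it is placed. For
links with large linking numbers this was proved by Julia Viro \cite{V}. For
knots, the known lower bounds stay constant on infinite families of knot types.

We show that the expectation is correct. The number of lines meeting a knot at
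four points is bounded from below by a multiple of its crossing number, and by
a multiple of the square of its hyperbolic volume. We also disprove the precise
form of the expectation proposed by Morton and Mond in 1982.

\subsection{Counting Quadrisecants}\label{s1.1}

\head{Walls} By a \emph{curve} we mean a smooth immersion of finitely many
oriented circles in $\R^3$. A \emph{link} is an embedded curve. The
\emph{multiplicity} of a line with respect to a curve is the number of
parameter values at which the curve meets the line, a point of tangency
being counted twice.

Let $X$ be the manifold of oriented lines in $\R^3$. It is the total space of
the tangent bundle of $S^2$. Suppose that a line $\ell\in X$ with direction $u$
meets a branch of a curve at a point $p$, and that the tangent vector $t$ at $p$
is not parallel to $u$. The lines close to $\ell$ which meet a short arc of
this branch around $p$ form a smooth hypersurface in $X$. We call it a
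\emph{wall}. Its \emph{positive side} consists of the lines which pass the arc
on the side of $u\times t$.

\head{General Position} A curve is \emph{in general position} if
\begin{enumerate}
\item its curvature vanishes nowhere;
\item each line of multiplicity at least 4 has multiplicity exactly 4 and is
not tangent to the curve;
\item the four walls through each such line meet transversally.
\end{enumerate}
For a link in general position, these lines are its \emph{quadrisecants}. Links
in general position form an open dense set, on which the number of
quadrisecants is finite and locally constant (Section \ref{s2.1}).

Denote by $Q(L)$ the number of unoriented quadrisecants of a link $L$ in general
position, and by $q(L)$ the minimum of $Q$ over all such links isotopic to $L$.
Denote by $\crn(L)$ the crossing number.

\subsection{Crossing Number}\label{s1.2}

\begin{thm}[On Quadrisecants and Crossings]\label{T1}
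For any knot $K\subset\R^3$ in general position,
$$Q(K)\ge\frac{\crn(K)}{24}.$$
\end{thm}

\begin{CorA}
For each $N$, only finitely many knot types have a representative in general
position with at most $N$ quadrisecants.
\end{CorA}

Together with Theorem \ref{T3} below, Theorem \ref{T1} gives
$$\frac{\crn(K)}{24}\le q(K)\le\binom{\crn(K)}2 .$$
Thus each of the invariants $q$ and $\crn$ is bounded by a polynomial in the
other.

\subsection{Hyperbolic Volume}\label{s1.3}

Let $v_3=1.0149\dots$ and $v_8=3.6638\dots$ be the volumes of the regular ideal
tetrahedron and octahedron. We put $S^3=\R^3\cup\{\infty\}$.

\begin{thm}[On Quadrisecants and Volume]\label{T2}
Let $L\subset\R^3$ be a link in general position such that $S^3\setminus L$ is
hyperbolic of finite volume $V$. Then
$$Q(L)\ge\frac{V^2}{96\,v_3^2}>\frac{V^2}{100}.$$
\end{thm}

\head{Weights} In \cite{V} a product of two linking numbers is expressed as a
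sum of signs of quadrisecants. The proof of Theorem \ref{T2} expresses $V^2$ as
a sum of bounded real weights of quadrisecants. The weights are quadratic
expressions in volumes of ideal tetrahedra.

\head{Alternating Links} A \emph{twist} of a diagram is a maximal chain of
bigons, or a crossing adjacent to no bigon. If a hyperbolic link has a prime
twist-reduced alternating diagram with $t$ twists, then
$V\ge\frac{v_8}2(t-2)$, by the theorem of Lackenby \cite{La} as improved by
Agol, Storm and Thurston \cite{AST}. This gives the following.

\begin{CorB}
If a hyperbolic link $L$ has a prime twist-reduced alternating diagram with $t$
twists, then $q(L)\ge (t-2)^2/30$.
\end{CorB}

Therefore $q$ has the order of $\crn^2$ on any family of such links whose twists
have bounded length. For example, the closure of the braid
$(\sigma_1\sigma_2^{-1})^k$ with $k\ge3$ has $n=2k$ crossings and $t=n$, so that
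$$\frac{(n-2)^2}{30}\le q\le\frac{n(n-1)}2 .$$
The volumes of these links grow linearly in $n$. Hence the exponent 2 in
Theorem \ref{T2} cannot be increased.

\subsection{The Conjecture of Morton and Mond}\label{s1.4}

Draw a diagram with $n$ crossings on a round sphere and separate the branches
slightly. Each pair of crossings gives one quadrisecant, and there are no
others. Morton and Mond conjectured that a generic knot of crossing number $n$
has at least $\binom n2$ quadrisecants (\cite{MM}; we follow the formulation in
\cite[Section 2.2]{D2}). In other words, this position would be optimal.
Usually it is not.

\begin{thm}[On Removing Quadrisecants]\label{T3}
Suppose that a link $L$ has a diagram with $n$ crossings in which some arc passes
under $h\ge0$ crossings in succession. Then $L$ is isotopic to a link in general
position with exactly
$$\binom n2-\binom h2$$
quadrisecants.
\end{thm}

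All nearby links have the same number of quadrisecants. So the following
consequence does not depend on which dense set of smooth knots is called
generic.

\begin{CorC}
If a knot $K$ is non-alternating or composite, then $q(K)<\binom{\crn(K)}2$.
\end{CorC}

\head{Examples: Sums of Trefoils} The connected sum of $h$ trefoils has crossing
number $3h$, see \cite{Mu}. Cut each trefoil diagram just before an
undercrossing, and insert each of them right after the first undercrossing of
the preceding one. The result has $h$ successive undercrossings. Hence
$q\le 4h^2-h$, which is asymptotically $8/9$ of the conjectured bound. For the
granny knot and the square knot we get 14 instead of 15.

\head{Examples: Keys on a Ring} Draw $h$ small concentric circles around a point
of a large circle. Let the large circle pass under all of them on its way in,
and over all of them on its way out. Theorem \ref{T3} gives a position with
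$\binom{2h}2-\binom h2=h+3\binom h2$ quadrisecants. Theorems 3 and 4 of \cite{V}
provide one quadrisecant for each small circle and three for each pair of them.
Thus for these links the number in Theorem \ref{T3} is the minimum.

\subsection{Earlier Work on Quadrisecants}\label{s1.5}

Pannwitz \cite{P} proved in 1933 that a generic polygonal knot has at least
$k^2/2$ quadrisecants. Here $k$ is the knottedness, the least number of singular
points on the boundary of a singular disk spanning the knot. Existence of a
quadrisecant was proved for generic smooth nontrivial knots by Morton and Mond
\cite{MM}, and for all nontrivial tame links by Kuperberg \cite{Ku1}. Denne
\cite{D1} showed that a nontrivial tame knot has an alternating quadrisecant.

Budney, Conant, Scannell and Sinha \cite{BCSS} expressed the coefficient $a_2$
of the Conway polynomial as a signed count of certain quadrisecants. Viro
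\cite{V} did the same for products of linking numbers. Recently Nikonov \cite{N}
showed that the sum of quadrisecants defines an invariant class in a homology
theory related to quandle homology, and recovered Viro's formulas from it.

Neither of the two bounds for knots yields finiteness. The untwisted Whitehead
doubles of nontrivial knots all have $k=2$ and $a_2=0$. Estimating the number of
quadrisecants in a knot type is posed as an open problem in Denne's survey
\cite{D2}. We know of no earlier lower bound in terms of crossing number or
volume.

Several ideas in our proofs are borrowed. The view from a point moving along the
link is used in \cite{MM,Ku1,V}. The remark that an extreme point cannot be the
middle point of a trisecant comes from the classical existence proof, see
\cite{Ku1}. Erasing of crossings is Manturov's parity projection, and
Lemma \ref{L6} is a symmetric version of his argument \cite{Ma}, see also
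\cite{BR}. Our weight of a bisecant is the quandle cocycle of Inoue and Kabaya
\cite{IK}. The two detours around each point of a secant also appear in
\cite{N}. The sum of six terms in Section \ref{s2.9} is a geometric form of the
cup product of cubical cochains. We claim no novelty for the spherical position,
that is, for the case $h\le1$ of Theorem \ref{T3}.

\subsection{Remaining Questions}\label{s1.6}

We do not know whether $q(K)\ge c\,\crn(K)^2$ holds for all knots with a
universal constant $c>0$. Nor do we know whether the conjecture of Morton and
Mond holds for prime alternating knots, the only case left by Theorem \ref{T3}.

\section{Proofs}

Apart from Section \ref{s2.1}, the three proofs are independent. Theorem
\ref{T1} is proved in Sections \ref{s2.2}--\ref{s2.6}, Theorem \ref{T2} in
Sections \ref{s2.7}--\ref{s2.9}, and Theorem \ref{T3} in Section \ref{s2.10}.

\subsection{Stability and genericity}\label{s2.1}

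\begin{Lemma}\label{L1}
A curve $\gamma$ in general position has finitely many lines of multiplicity 4.
Every curve sufficiently $C^2$-close to $\gamma$ is in general position and has
the same number of such lines.
\end{Lemma}

\begin{proof}
Let $\gamma_k\to\gamma$ in $C^2$, and let $\ell_k$ have multiplicity at least 4
with respect to $\gamma_k$. List four parameter values at which $\gamma_k$ meets
$\ell_k$, allowing a point of tangency to be listed twice. After passing to a
subsequence, these values converge and $\ell_k\to\ell$.

Compose two affine functions defining $\ell_k$ with $\gamma_k$, and apply
Rolle's theorem. If two listed values have the same limit $t$, then $\gamma$ is
tangent to $\ell$ at $t$. If three have the same limit, then $\gamma'(t)$ and
$\gamma''(t)$ are both parallel to $\ell$, which is impossible. Hence $\ell$ has
multiplicity at least 4 with respect to $\gamma$, and conditions 2 and 3 of
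Section \ref{s1.1} apply to it.

For large $k$, a line near $\ell$ can meet $\gamma_k$ only in four short arcs,
at most once in each, and without tangency. The four walls of $\gamma_k$
converge in $C^1$ to those of $\gamma$. So they have exactly one common point
near $\ell$, and are transversal there. Taking $\gamma_k=\gamma$ we get
finiteness, and the general case gives the second assertion.
\end{proof}

Project a link $L$ from a point $p\in L$ to the projective plane of lines
through $p$. The projection extends smoothly to $p$, which goes to the tangent
line. It is an immersion at $p$ if the curvature at $p$ is not zero. Call a link
in general position \emph{regular} if it is parametrized by trigonometric
polynomials and
\begin{enumerate}
\item[(a)] only finitely many tangent lines meet $L$ again;
\item[(b)] if a line meets $L$ at exactly three points, without tangency, then
the three walls through it are transversal;
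\item[(c)] as $p$ moves along $L$, the projection from $p$ changes only by
isotopy and finitely many Reidemeister moves.
\end{enumerate}

\begin{Lemma}\label{L2}
Every link can be $C^\infty$-approximated by regular links.
\end{Lemma}

\begin{proof}
This is the usual transversality argument, cf.\ \cite{MM},
\cite[Section 2]{Ku1} and \cite[Section 2.2]{V}. Trigonometric polynomials of
high degree take arbitrary 3-jets at any five distinct parameter values. By
Sard's theorem, almost all of them are transversal to any given finite
collection of strata in the spaces of such jets.

The following events then do not occur: zero curvature (2 conditions on 1
parameter), a double tangent (4 on 2), a tangent meeting $L$ twice more (4 on
3), and five collinear points (6 on 5). Failure of (b) means that three
collinear points have all their tangents in one plane (4 on 3), so it does not
occur either.

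The following events occur transversally: a tangent meeting $L$ again (2 on 2),
three collinear points with two coplanar tangents (3 on 3), and four collinear
points (4 on 4). They form discrete semialgebraic sets, which are finite. For
the last event, transversality is condition 3 of Section \ref{s1.1}. The three
events are responsible for the cusps, the tangencies of branches and the triple
points of the projections. Any further degeneration of one of these
singularities, or of its unfolding as $p$ moves, imposes an extra condition and
is excluded. This gives (a) and (c).
\end{proof}

By Lemmas \ref{L1} and \ref{L2}, it suffices to prove Theorems \ref{T1} and
\ref{T2} for regular links.

\subsection{The view of a knot from its own point}\label{s2.2}

Let $K$ be a regular knot parametrized by $\gamma:\R/\Z\to\R^3$, and let
$Q=Q(K)$. Consider a point of $K$ farthest from the origin. A suitable linear
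function has a unique and nondegenerate maximum on $K$ there. The same is
therefore true at all nearby points of $K$. Take as $\gamma(0)$ one of these
points at which no Reidemeister move occurs. Then
\begin{quote}
$(*)$\quad there is a plane containing the tangent line at $\gamma(0)$ such that
$K\setminus\{\gamma(0)\}$ lies strictly on one side of it.
\end{quote}

For $s\in\R$ and $\tau\in\R/2\Z$ put
$$\Phi(s,\tau)=\frac{\gamma(s+\tau)-\gamma(s)}{\sin\pi\tau},\qquad
u=\frac{\Phi}{|\Phi|},\qquad z=|\Phi|\sin\pi\tau .$$
The function $\Phi$ extends smoothly to integer $\tau$ and vanishes nowhere. We
have
$$\gamma(s+\tau)=\gamma(s)+z\,u,\qquad (u,z)(s,\tau+1)=-(u,z)(s,\tau).$$
It follows that for each $s$ the map $\tau\mapsto(u,z)$ is a smooth embedding of
the circle in $S^2\times\R$. Denote this knot by $K_s$, and its diagram on $S^2$
by $\Delta_s$. We call $s$ the \emph{time}.

The curve underlying $\Delta_s$ is the lift to $S^2$ of the projection from
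$\gamma(s)$. By (c), the diagrams $\Delta_s$ change by Reidemeister moves, which
occur in antipodal pairs. Also $\Delta_{s+1}=\Delta_s$.

The map $(u,z)\mapsto\gamma(s)+zu$ identifies $S^2\times(0,\infty)$ with
$\R^3\setminus\{\gamma(s)\}$. Use it to orient $S^2\times\R$, and compactify
$S^2\times\R$ to $S^3$ by two points.

\begin{Lemma}\label{L3}
The knot $K_s$ has the type of $K\#K$.
\end{Lemma}

\begin{proof}
The sphere $z=0$ meets $K_s$ transversally at two points. The arc on the side
$z>0$ is $K$ cut open at $\gamma(s)$. The involution $(u,z)\mapsto(-u,-z)$
exchanges the two arcs, and it preserves the orientations of both $S^3$ and
$K_s$.
\end{proof}

\subsection{Double curves}\label{s2.3}

The crossings of all the diagrams $\Delta_s$ form the one-dimensional manifold
$$\{(s,\{\tau,\tau'\})\mid s\in\R,\ \tau\ne\tau',\ u(s,\tau)=u(s,\tau')\}.$$
Its components are called \emph{double curves}. A double curve ends at a first
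Reidemeister move, turns back in time at a second move, and goes straight
through a third move. At a third move there are three such \emph{passages}, one
for each pair of branches.

\begin{Lemma}\label{L4}
The double curves which meet the time $s=0$ lie in the range $-2<s<2$.
Altogether they contain at most $48Q$ passages.
\end{Lemma}

\begin{proof}
A point of a double curve gives three collinear points of $K$, with parameters
$s$, $s+\tau$, $s+\tau'$. The last two are distinct, because
$u(s,\tau+1)\ne u(s,\tau)$. One of them may coincide with $\gamma(s)$, and then
the line is tangent to $K$ at $\gamma(s)$. Let $m\in\R/\Z$ be the parameter of
the middle point on the line. In the case of coincidence put $m=s\bmod1$. Then
$m$ is continuous along the double curve, and $m\ne0$ by $(*)$.

We lift $m$ to a real number $\tilde m$. If $m=s\bmod 1$, put $\tilde m=s$.
Otherwise take the arc of $\R/\Z$ from $s$ to $m$ which avoids the third point,
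lift it to $\R$ starting at $s$, and let $\tilde m$ be the end of the lift. When
$m$ approaches $s$, the third point stays away from them, so this arc shrinks to
a point. Thus $\tilde m$ is continuous. It is never an integer, and
$|\tilde m-s|<1$.

Consequently the integer part $k$ of $\tilde m$ is constant on a double curve.
Call it the \emph{index}. On a double curve of index $k$ we have $k-1<s<k+2$. A
double curve meeting $s=0$ therefore has index $0$ or $-1$, which proves the
first assertion.

A triple point of $\Delta_s$ is an oriented line through $\gamma(s)$ of
multiplicity at least 4, that is, an oriented quadrisecant. A quadrisecant has
four points and two orientations. So there are $8Q$ triple points and $24Q$
passages modulo the shift $s\mapsto s+1$. The shift raises the index by one.
Hence exactly $24Q$ passages lie on double curves of any given index.
\end{proof}

\subsection{Erasing crossings}\label{s2.4}

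Recall that the \emph{Gauss diagram} of a knot diagram is the parametrizing
circle with a chord for each crossing. The chord is directed from the upper
branch to the lower one and carries the sign of the crossing. Reidemeister
moves make sense for arbitrary diagrams of signed directed chords, and generate
an equivalence relation $\sim$. Its classes are the virtual knots \cite{GPV}. A
\emph{subdiagram} is obtained by erasing some of the chords.

Call a Gauss diagram on $\R/2\Z$ \emph{symmetric} if the half-turn
$\tau\mapsto\tau+1$, followed by reversal of all the chords with their signs
kept, takes it to itself. The Gauss diagram of $\Delta_s$ is symmetric, because
of the involution in the proof of Lemma \ref{L3}.

\begin{Lemma}\label{L5}
The Gauss diagram of $\Delta_0$ is equivalent to a symmetric subdiagram of
itself with at most $48Q$ chords.
\end{Lemma}

\begin{proof}
On one of the two sides of $s=0$ there are at most $24Q$ of the passages counted
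in Lemma \ref{L4}. Suppose that this is the side $s>0$. The other case is
treated in the same way with the time reversed.

Cut the double curves at $s=0$. Consider the pieces which lie in $s\ge0$ and
have an end at $s=0$. Each of them is an arc containing one or two crossings of
$\Delta_0$. Call a piece \emph{idle} if it contains no passage. For $0\le s\le2$
let $G_s$ be the Gauss diagram of $\Delta_s$ with the crossings on idle pieces
erased.

Consider a Reidemeister move in the family $\Delta_s$. A first move involves
one crossing. The two crossings of a second move are joined by a short arc of a
double curve, so they are erased or kept together. All three crossings of a
third move are kept. Thus the chords taking part in a move are either all erased
or all kept. In the first case $G_s$ does not change. In the second case it
undergoes the same move, since erasing other chords does not obstruct a move.
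Hence $G_0\sim G_2$.

By Lemma \ref{L4} no piece reaches the time 2. So $G_2$ is the whole Gauss
diagram of $\Delta_2=\Delta_0$. The diagram $G_0$ is symmetric, since the
involution takes idle pieces to idle pieces. At most $24Q$ pieces are not idle,
so $G_0$ has at most $48Q$ chords.
\end{proof}

\subsection{Returning to the sphere}\label{s2.5}

Every Gauss diagram comes from a knot diagram on a closed oriented surface in
which all regions are disks, and this realization is unique. Call the Gauss
diagram \emph{spherical} if the surface is a sphere.

Virtual knots correspond to knots in thickened surfaces up to stabilization
\cite{CKS}. Kuperberg's theorem \cite{Ku2} says that each class has a unique
representative admitting no destabilization. We need two consequences.
\begin{enumerate}
\item[(K1)] Equivalent spherical Gauss diagrams represent the same knot in $S^3$.
\item[(K2)] Let a knot diagram on a surface of positive genus have a Gauss
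diagram equivalent to a spherical one. Then isotopy and Reidemeister moves on
this surface make it disjoint from some nonseparating simple closed curve.
\end{enumerate}
In (K2) the theorem provides an essential curve. If that curve separates, we
take a nonseparating curve on the side which does not contain the knot.

\begin{Lemma}\label{L6}
If a symmetric Gauss diagram $G$ is equivalent to a spherical one, then $G$ is
equivalent to a symmetric spherical subdiagram of itself.
\end{Lemma}

\begin{proof}
It suffices to show that, if $G$ is not spherical, then it is equivalent to a
proper symmetric subdiagram. Realize $G$ by a diagram $D$ with disk regions on a
surface $\Sigma$ of positive genus. The half-turn acts on the graph $D$ and
reverses the cyclic order at each vertex. So it extends to a homeomorphism
$\sigma$ of $\Sigma$. The graph $D$ carries all of $H_1(\Sigma;\Z/2)$, and hence
$\sigma$ acts on this group as an involution.

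By (K2), move $D$ to a diagram $D'$ which misses a nonseparating curve. Let
$\alpha\in H^1(\Sigma;\Z/2)$ be the nonzero class dual to this curve, and put
$\beta=\sigma^*\alpha$. Both classes vanish on the homology class of the knot.

A crossing splits a knot diagram into two loops, its \emph{halves}. Let $A$ be a
subset of $\{\alpha,\beta\}$. For a diagram $E$ of our knot in $\Sigma\times\R$,
let $p_AE$ be its Gauss diagram with only those crossings kept whose halves are
annihilated by all the classes in $A$. This is the Gauss diagram of a lift of
the knot to the covering of $\Sigma$ defined by $A$. Isotopies lift, and so
$p_AD\sim p_AD'$.

The class $\alpha$ vanishes on all loops in $D'$. Therefore $p_\alpha$ erases
nothing in $D'$, and
$$p_\alpha D\sim p_\alpha D'\sim G,\qquad p_{\alpha,\beta}D'=p_\beta D'.$$
Reversal of all chords with their signs kept preserves equivalence, since it
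amounts to looking at the thickened surface from the other side. Combined with
the half-turn, it takes $p_\alpha D$ to $p_\beta D$ and $G$ to $G$. Hence
$p_\beta D\sim G$, and
$$p_{\alpha,\beta}D\sim p_{\alpha,\beta}D'=p_\beta D'\sim p_\beta D\sim G .$$

The subdiagram $p_{\alpha,\beta}D$ is symmetric, because $\sigma$ exchanges
$\alpha$ and $\beta$. It is proper, because $\alpha\ne0$ and the halves of the
crossings of $D$ generate $H_1(\Sigma;\Z/2)$.
\end{proof}

\subsection{Proof of Theorem 1}\label{s2.6}

By Lemmas \ref{L5} and \ref{L6}, the Gauss diagram of $\Delta_0$ is equivalent
to a symmetric spherical subdiagram of itself with at most $48Q$ chords. Realize
this subdiagram by a diagram $D$ on the sphere. By (K1) and Lemma \ref{L3}, it
is a diagram of $K\#K$.

By $(*)$, the arcs $0<\tau<1$ and $1<\tau<2$ of $\Delta_0$ lie in opposite open
hemispheres. So no chord joins them. Thus $D$ consists of two arcs with common
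ends which do not cross each other. By symmetry each has at most $24Q$
crossings.

Each arc can be closed up without new crossings, along a simple path contained
in the other arc. This gives diagrams of knots $K'$ and $K''$. Placing one arc
above the sphere and the other below it, we see that $D$ represents $K'\#K''$.
The two Gauss diagrams differ by reversal of all chords with their signs kept,
so $K''=K'$. Hence $K'\#K'=K\#K$. By Schubert's uniqueness of prime
decomposition, $K'=K$. Therefore $\crn(K)\le24Q$.\qed

\subsection{Weights of bisecants}\label{s2.7}

Let $L$ be a regular link with hyperbolic complement $M=S^3\setminus L$ of
volume $V$. Identify the universal covering of $M$ with $\Hy^3$. Each component
of the preimage of a punctured tubular neighborhood of $L$ determines a
parabolic point of $\partial\Hy^3$. So a lift of a path which runs in $M$ to a
point of $L$ determines a parabolic point. Fix one such path starting at
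$\infty$. Then every lift of $\infty$ determines a parabolic point, too.

Let an oriented line $\ell$ meet $L$ exactly at $p_1,\dots,p_k$, in this order
and without tangency. Let $\eps=(\eps_1,\dots,\eps_k)$ be a sequence of signs.
Push $\ell$ off $L$ near each $p_i$, to the positive or the negative side
according to $\eps_i$. We obtain a loop in $M$ based at $\infty$. Lift it to
$\Hy^3$. The beginning of the lift, the $k$ detours and the end determine a
sequence of parabolic points
$$x^\eps(\ell)=(x_0,x_1,\dots,x_k,x_{k+1}),$$
which is well defined up to a deck transformation. It has the following
properties.
\begin{enumerate}
\item[(P1)] Up to a deck transformation, $(x_1,\dots,x_{k+1})$ does not depend
on $\eps_1$, and $(x_0,\dots,x_k)$ does not depend on $\eps_k$.
\item[(P2)] If $\ell$ moves slightly and stays on all $k$ walls, the sequence
does not change. If it leaves the $i$-th wall to the side $\eps_i$ and stays on
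the others, the sequence loses the term $x_i$.
\item[(P3)] If the segment $[p_i,p_{i+1}]$ lies in the tubular neighborhood of
$L$, then $x_i=x_{i+1}$.
\end{enumerate}
For (P1), keep fixed the lift of the part of the loop after the first detour, or
before the last one. Properties (P2) and (P3) follow directly from the
definition.

Let $v(x_0,x_1,x_2,x_3)$ be the signed volume of the ideal tetrahedron with the
given vertices. It is invariant under deck transformations, vanishes if two
vertices coincide, and satisfies $|v|\le v_3$ and the five-term relation
\begin{equation}\label{five}
\sum_{i=0}^4(-1)^i\,v(x_0,\dots,\widehat{x_i},\dots,x_4)=0 .
\end{equation}

Let $B\subset X$ be the set of oriented lines which meet $L$ at exactly two
points, without tangency. Define the \emph{weight} of $\ell\in B$ by
$$w(\ell)=\sum_{\eps_1,\eps_2=\pm1}\eps_1\eps_2\,v\bigl(x^\eps(\ell)\bigr).$$
Then $|w|\le4v_3$. By (P2), $w$ is locally constant on $B$. By (P3), it vanishes
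when the two points are close enough to each other.

\begin{Lemma}[Inoue and Kabaya \cite{IK}]\label{L7}
Suppose that the projection of $L$ along a direction $u$ is a link diagram.
Regard its crossings as lines $\ell\in B$ of direction $u$, and let
$\sign(\ell)$ be the sign of the crossing. Then
$$\sum_\ell\sign(\ell)\,w(\ell)=\pm V .$$
\end{Lemma}

This is the volume part of the formula of \cite{IK} for the complex volume. The
four simplices which are assigned there to a crossing are our four simplices
$x^\eps(\ell)$, with the vertices listed in another order.

The geometric meaning is as follows. The lines of direction $u$ over a region of
the diagram fill a bipyramid, which is divided into one tetrahedron for each
corner of the region. These tetrahedra form the standard triangulation of $M$
with two finite vertices, one above the diagram and one below, see \cite{W}. The
corner $\eps$ at the crossing $\ell$ carries the tetrahedron $x^\eps(\ell)$, with
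orientation $\sign(\ell)\eps_1\eps_2$ up to a common sign. Moving the finite
vertices to a cusp and straightening does not change the total signed volume.

\subsection{The cycle of bisecants}\label{s2.8}

For a line meeting $L$ at $p_1,\dots,p_k$ as above, let $f_i$ be a local defining
function of the $i$-th wall, positive on its positive side. Two walls are always
transversal, since a line can be moved independently at two of its points. So
$B$ is a smooth surface. Coorient it by $df_1\wedge df_2$. After a choice of
orientation of $X$, this orients $B$.

The closure of $B$ is a compact semialgebraic set of dimension 2. Triangulate it
so that $\overline B\setminus B$ is a subcomplex. Let $Z$ be the real 2-chain in
which each triangle is oriented as $B$ and has coefficient $w$. Denote its
support by $|Z|$.

By general position, a line in $\overline B\setminus B$ is of one of four kinds:
a tangent line not meeting $L$ again, a line meeting $L$ at three points without
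tangency, a tangent line meeting $L$ at one more point, or a quadrisecant. We
call lines of the third kind \emph{cross tangents}. There are finitely many
lines of the last two kinds.

\begin{Lemma}\label{L8}
The chain $Z$ is a cycle. Its support contains no tangent lines except cross
tangents. Near a cross tangent, $|Z|$ lies in the wall of the point at which
this line is not tangent to $L$.
\end{Lemma}

\begin{proof}
Consider lines of $B$ near a tangent line. If both points of such a line are
near the point of tangency, its weight is zero. This proves the last two
assertions.

It remains to compute the coefficient of $\partial Z$ along a curve of lines of
the second kind. Near such a line $\ell$, the functions $f_1,f_2,f_3$ are part of
a coordinate system, by (b). The set $\overline B$ consists of three sheets. The
$i$-th sheet is $f_j=f_k=0$, where $\{i,j,k\}=\{1,2,3\}$ and $j<k$. Let
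$w_i^\pm$ be the weight on its half $\pm f_i>0$. Since
$df_i\wedge df_j\wedge df_k=(-1)^{i-1}df_1\wedge df_2\wedge df_3$, the
coefficient in question is, up to sign,
$$\sum_{i=1}^3(-1)^i(w_i^+-w_i^-)=
\sum_{i=1}^3(-1)^i\sum_{\eps}\eps_1\eps_2\eps_3\,
v(x_0,\dots,\widehat{x_i},\dots,x_4).$$
Here $(x_0,\dots,x_4)=x^\eps(\ell)$, and the equality follows from (P2). By
(P1), the inner sum vanishes for $i=0$ and for $i=4$. So we may let $i$ run from
0 to 4, and then the total is zero by \eqref{five}.
\end{proof}

\begin{Lemma}\label{L9}
The self-intersection number of $Z$ in $X$ is $\pm2V^2$.
\end{Lemma}

\begin{proof}
The group $H_2(X;\R)$ is generated by the zero section $S$ of $X=TS^2$, and
$S\circ S=\pm2$. Let $F$ be the fiber consisting of the lines with a direction
$u$ as in Lemma \ref{L7}. Then $S\circ F=\pm1$.

The fiber meets $\overline B$ only at the crossings of the diagram, and
transversally. On $F=u^\perp$ the gradient of $f_i$ is a positive multiple of
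$u\times t_i$, where $t_i$ is the tangent vector at $p_i$. So the local
intersection number is the sign of the crossing, up to a common factor $\pm1$.
By Lemma \ref{L7}, $Z\circ F=\pm V$. Hence $[Z]=\pm V[S]$.
\end{proof}

\subsection{Proof of Theorem 2}\label{s2.9}

We compute $Z\circ Z$ once more, by shifting $Z$ to the positive sides of the
walls.

\head{A vector field} Cover $|Z|$ by finitely many small open sets of two types.
A set of the first type is a neighborhood of a line which is not tangent to $L$.
It contains no tangent lines, and only the walls through its central line meet
it. These walls are transversal, so there is a vector field on this set which
crosses all of them in the positive direction. Around a quadrisecant we take the
field $\sum_{i=1}^4\partial/\partial f_i$.

A set of the second type is a neighborhood of a cross tangent, in which $|Z|$
lies in a single wall by Lemma \ref{L8}. On it we take a field crossing this
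wall in the positive direction.

Choose the sets of the second type pairwise disjoint, and let each oriented
quadrisecant lie in the closure of only one set of the cover. Glue the fields by
a partition of unity to a compactly supported field $\xi$. Let $\phi_\delta$ be
its flow.

\head{Away from quadrisecants} Suppose that $\ell_k$ and
$\phi_{\delta_k}(\ell_k)$ lie in $|Z|$, where $\delta_k>0$, $\delta_k\to0$ and
$\ell_k\to\ell$. We claim that $\ell$ is a quadrisecant.

If $\ell$ lies in a set of the second type, then for large $k$ both lines lie in
the wall containing $|Z|$ there. Each of the fields contributing to $\xi$ at
$\ell$ crosses this wall in the positive direction. So its defining function
strictly increases along $\xi$ near $\ell$, a contradiction.

Otherwise $\xi$ crosses all the walls through $\ell$ in the positive direction.
For large $k$, each of $\ell_k$ and $\phi_{\delta_k}(\ell_k)$ lies on at least
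two of these walls, and for the same reason no wall contains both. Hence there
are four walls, as claimed.

By compactness, for small $\delta>0$ the sets $|Z|$ and $\phi_\delta|Z|$ meet
only in small neighborhoods of oriented quadrisecants.

\head{Near a quadrisecant} In the coordinates $f_1,\dots,f_4$, the set $|Z|$ lies
in the six planes $f_i=f_j=0$, and $\phi_\delta|Z|$ lies in the six planes
$f_k=f_l=\delta$. Two such planes meet only if $\{i,j\}\cap\{k,l\}=\varnothing$.
They then meet transversally at one point, which belongs to both $B$ and
$\phi_\delta B$. This point contributes to $Z\circ\phi_\delta Z$ a product of two
weights, with a sign.

There are $2Q(L)$ oriented quadrisecants, with six such points near each. By
Lemma \ref{L9},
$$2V^2=|Z\circ\phi_\delta Z|\le 2Q(L)\cdot6\cdot(4v_3)^2 .$$
Since $96v_3^2<99$, this proves the theorem.\qed

\subsection{Proof of Theorem 3}\label{s2.10}

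We construct a curve $\Gamma$ in general position, with double points, which has
the required number of lines of multiplicity 4. A small radial separation of its
branches will be a link isotopic to $L$. By Lemma \ref{L1}, this suffices. We
may assume $h\ge1$. Indeed, if $n\ge1$ then the case $h=0$ follows from the case
$h=1$, and if $n=0$ we take disjoint circles on a sphere.

\head{The construction} Draw the underlying curve of the diagram on the unit
sphere, with the upper side facing outwards. Let $\Pi$ be the plane of the
equator, and let $\theta$ and $\lambda$ be the longitude and the latitude. The
arc which passes under $h$ crossings is embedded. So we may assume that in a
square $U=\{|\theta|,|\lambda|<3\rho\}$ the diagram consists of this arc, lying
on the equator, and of $h$ disjoint arcs crossing it. We may also assume that
the other $n-h$ double points are not on the equator.

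Given any small $\eta>0$, we can move the $h$ arcs inside $U$ so that, in the
square $U'=\{|\theta|,|\lambda|<2\rho\}$, they are segments of meridians with
$|\theta|<\eta$. Nothing outside $U$ depends on $\eta$, which will be chosen
last.

Let $b(\theta)\ge0$ be a smooth function which is positive exactly for
$|\theta|<\rho$. For $\kappa>0$, let $E\subset\Pi$ be the closed curve with polar
equation $r=1-\kappa b(\theta)$. Let $A$ be its open arc $|\theta|<\rho$, which
lies inside the sphere. Define $\Gamma$ by replacing the corresponding arc of
the equator with $A$. The curve $\Gamma$ has $n-h$ double points.

For each double point $x$, project $A$ from $x$ to the sphere, and denote the
image by $A_x$. Since $x\notin\Pi$, the arc $A_x$ does not meet the equator. As
$\kappa\to0$, it tends in $C^1$ to the arc $|\theta|<\rho$ of the equator, with
its ends fixed. Choose $\kappa$ so small that $E$ has positive curvature, each
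$A_x$ lies in $U'$, and $\theta$ has no critical points on $A_x$. Then $A_x$
meets $\Gamma$ at exactly $h$ points. They are not double points, and the
intersections are transversal.

The tangent to the equator at $\theta=0$ misses $E$. Choose $\eta<\rho$ so small
that every line through two points of the equator with $|\theta|<\eta$ also
misses $E$.

\head{The lines of multiplicity at least 4} A line tangent to the sphere meets
$\Gamma$ at one point at most. It is tangent to at most one branch there, so its
multiplicity is at most 3. Any other line $\ell$ meets the sphere at no more than
two points, and is not tangent to $\Gamma$ at them. There are three cases.

If $\ell$ misses $A$, it has multiplicity at least 4 only when it joins two
double points. Conversely, a line joining two double points misses $A$, because
$U'$ contains no double points. This gives $\binom{n-h}2$ lines.

If $\ell$ meets $A$ and does not lie in $\Pi$, it meets $A$ once, without
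tangency. It has multiplicity at least 4 exactly when it joins a double point
$x$ to a point of $A_x\cap\Gamma$. This gives $(n-h)h$ lines.

If $\ell$ meets $A$ and lies in $\Pi$, its multiplicity is at most 3. Indeed,
$\Gamma\cap\Pi$ contains no double points, and consists of a subset of $E$ and
of $h$ points of the equator with $|\theta|<\eta$. The strictly convex curve $E$
contributes at most 2, and by the choice of $\eta$ the line contains at most one
of the $h$ points.

In total we have
$$\binom{n-h}2+(n-h)h=\binom n2-\binom h2$$
lines. Each has multiplicity exactly 4 and is not tangent to $\Gamma$.

\head{Transversality} Each of these lines passes through a double point $x$,
transversally to the sphere. The walls of the two branches at $x$ therefore meet
transversally, along the surface of lines through $x$. The other two walls cut
this surface along the projections from $x$ of the other two branches. These
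projections are transversal, as one sees by carrying them to the sphere. So the
four walls are transversal. The curvature of $\Gamma$ vanishes nowhere, since
every point has a neighborhood in $\Gamma$ whose branches lie on the sphere or
on $E$. Thus $\Gamma$ is in general position.\qed

\head{Proof of the Corollary} Take a minimal diagram of $K$. If it is not
alternating, it has two successive undercrossings, and Theorem \ref{T3} applies
with $h=2$. If it is alternating, then $K$ is composite by the hypothesis. By
Menasco's theorem \cite{Me}, a reduced alternating diagram of a composite knot
is a connected sum of two diagrams with crossings. Cut one of them just after an
undercrossing and the other just before an undercrossing, and join them at these
points. We obtain a minimal diagram of $K$ with two successive
undercrossings.\qed

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~A.~Storm, W.~P.~Thurston, \emph{Lower bounds on
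volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. 20 (2007),
1053--1077.

\bibitem{BR} H.~U.~Boden, W.~Rushworth, \emph{Minimal crossing number implies
minimal supporting genus}, Bull. London Math. Soc. 53 (2021), 1174--1184.

\bibitem{BCSS} R.~Budney, J.~Conant, K.~P.~Scannell, D.~Sinha, \emph{New
perspectives on self-linking}, Adv. Math. 191 (2005), 78--113.

\bibitem{CKS} J.~S.~Carter, S.~Kamada, M.~Saito, \emph{Stable equivalence of
knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications 11
(2002), 311--322.

\bibitem{D1} E.~Denne, \emph{Alternating quadrisecants of knots},
arXiv:math/0510561.

\bibitem{D2} E.~Denne, \emph{Quadrisecants and essential secants of knots: with
applications to the geometry of knots}, arXiv:1608.02608.

\bibitem{GPV} M.~Goussarov, M.~Polyak, O.~Viro, \emph{Finite-type invariants of
classical and virtual knots}, Topology 39 (2000), 1045--1068.

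\bibitem{IK} A.~Inoue, Y.~Kabaya, \emph{Quandle homology and complex volume},
Geom. Dedicata 171 (2014), 265--292; arXiv:1012.2923.

\bibitem{Ku1} G.~Kuperberg, \emph{Quadrisecants of knots and links}, J. Knot
Theory Ramifications 3 (1994), 41--50.

\bibitem{Ku2} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol.
3 (2003), 587--591.

\bibitem{La} M.~Lackenby, \emph{The volume of hyperbolic alternating link
complements}, Proc. London Math. Soc. 88 (2004), 204--224.

\bibitem{Ma} V.~O.~Manturov, \emph{Parity and projection from virtual knots to
classical knots}, J. Knot Theory Ramifications 22 (2013), 1350044;
arXiv:1011.4640.

\bibitem{Me} W.~Menasco, \emph{Closed incompressible surfaces in alternating
knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{MM} H.~R.~Morton, D.~M.~Q.~Mond, \emph{Closed curves with no
quadrisecants}, Topology 21 (1982), 235--243.

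\bibitem{Mu} K.~Murasugi, \emph{Jones polynomials and classical conjectures in
knot theory}, Topology 26 (1987), 187--194.

\bibitem{N} I.~Nikonov, \emph{Multicrossing complex of knot and secant classes},
arXiv:2609.00285.

\bibitem{P} E.~Pannwitz, \emph{Eine elementargeometrische Eigenschaft von
Verschlingungen und Knoten}, Math. Ann. 108 (1933), 629--672.

\bibitem{V} J.~Viro, \emph{Lines and circles joining components of a link},
arXiv:math/0511527.

\bibitem{W} J.~Weeks, \emph{Computation of hyperbolic structures in knot
theory}, in: Handbook of Knot Theory, Elsevier, 2005, 461--480.

\end{thebibliography}

\end{document}
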